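\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fe}{\mathcal{F}_{\eps}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tr}{\operatorname{tr}}

\title{Banana integrals with unequal masses at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give canonical differential equations for the $L$-loop banana integrals with $L+1$ distinct non-zero masses in $D=2-2\eps$ dimensions, for every $L\ge2$. The whole system, tadpoles included, is encoded in one symmetric polynomial of degree at most $L$. A closed formula gives its coefficients in terms of a Lauricella series, and the initial condition is a product of gamma functions. We use monodromy to prove that the letters are linearly independent, and we count them: there are 53, 206 and 810 at three, four and five loops. We also determine the transcendence degree of the functions in the rotation to the canonical basis, and show that every $\eps$-factorizing rotation that is meromorphic at the small-mass point needs all of them. At three loops, this reduces the thirteen $\eps$-functions of the known differential equation to nine, and proves that these nine are algebraically independent over the K3 periods.
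\end{abstract}

\section{Introduction}

Dimensionally regulated Feynman integrals are most often computed from the differential equations they satisfy. The method works best in a canonical basis~\cite{Henn}, where the regulator $\eps$ factorizes and each Laurent coefficient is an iterated integral. Beyond polylogarithms, the one-forms, or \emph{letters}, of such an equation involve periods of algebraic varieties. They also involve further \emph{$\eps$-functions}, which are usually defined by auxiliary differential equations. Several procedures construct these bases, one integral family at a time~\cite{Goerges,Aspects,Bree,Forner}.

Banana integrals are the standard test case, since the $L$-loop graph is attached to a family of Calabi-Yau $(L-1)$-folds~\cite{Boenisch1,Boenisch2}. For equal masses there is a construction for any loop order~\cite{PWW}, and a four-loop case with two masses has been treated~\cite{MS,Intersection}. For generic masses, $\eps$-factorized equations were found at two loops in ref.~\cite{BMW}, and at three loops by Duhr, Maggio, Porkert, Semper and Stawinski~\cite{DMPSS} and by P\"ogel, Teschke, Wang and Weinzierl~\cite{PTWW}. To our knowledge, no higher case has been obtained. What is known for all $L$ and generic masses includes series representations~\cite{Berends,Boenisch2,Vanhove}, results on the associated $D$-modules~\cite{Brunello}, and the Pfaffian system of Lee and Pomeransky~\cite{LP}, which is $\eps$-factorized near odd dimensions.

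Two structural questions also remain. The first is whether the letters are linearly independent, as a canonical basis requires~\cite{Aspects}. This was proved for three loops with three equal masses~\cite{DM}, while for four distinct masses ref.~\cite{DMPSS} gives indirect evidence. The second is whether the $\eps$-functions that survive the constraints from the intersection matrix are all new~\cite{DMPSS,Intersection}.

Here we obtain the canonical system for generic masses at every loop order, and we answer both questions for it. Our results are the following.
\begin{enumerate}
\item The $2^{L+1}-1$ integrals defined by eqs.~\eqref{basis}, \eqref{UV} and~\eqref{J} satisfy the $\eps$-factorized equation~\eqref{canon}, with initial condition~\eqref{init}. No integration-by-parts reduction, ansatz or auxiliary integration is involved.
\item The letters are linearly independent modulo total derivatives. Their number, and the transcendence degree of the functions in the rotation, are given by eq.~\eqref{count}.
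\item These functions occur in every $\eps$-factorizing rotation that is meromorphic at the small-mass point. For $L=3$ this determines exactly which $\eps$-functions of ref.~\cite{DMPSS} are independent.
\end{enumerate}

Two of our tools are borrowed from mirror symmetry. The rotation is a Birkhoff factorization of a hypergeometric solution, as used for quantum cohomology in refs.~\cite{CG,Guest,Iritani}, with $1/\eps$ as the loop parameter. The residue argument in appendix~\ref{app:quad} adapts Givental's polynomiality argument~\cite{Givental} (see also ref.~\cite{Zinger}). The monodromy of Lauricella's $F_C$ is known from refs.~\cite{Goto,GK}; we rederive the part we need in a form that can be expanded in $\eps$. The new ingredients are a starting basis that obeys a simple degree bound, and the $\eps$-expansion of the Lie algebra generated by the monodromy.

Section~\ref{sec:setup} sets up the integrals and their rational differential equations, and section~\ref{sec:geo} collects their geometric properties. Section~\ref{sec:canon} constructs the canonical basis. In section~\ref{sec:constr} we find all algebraic relations among the $\eps$-functions, and in section~\ref{sec:min} we prove minimality and return to three loops. We conclude in section~\ref{sec:concl}. Three appendices contain the longer proofs.

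\section{The $L$-loop banana integral}
\label{sec:setup}

\subsection{Definitions}

Let $L\ge2$ and $n=L+1$. With Euclidean momenta and $p^2=1$, we write
\begin{equation}
\langle\mathcal N\rangle=e^{L\gamma_E\eps}\int\prod_{r=1}^L\frac{\rd^D\ell_r}{\pi^{D/2}}\,\frac{\mathcal N}{D_1\cdots D_n}\,,\qquad D_i=\ell_i^2+m_i^2\,,\qquad \ell_1+\dots+\ell_n=p\,.
\end{equation}
We use the variables $x_i=-m_i^2$, which equal $m_i^2/p^2$ in Minkowski signature, and set $\theta_i=x_i\partial_{x_i}$ and $M=\prod_im_i^{2\eps}$. The family has $2^n-n-1$ master integrals in the top sector, and $n$ products of tadpoles~\cite{KK,BBKP}.

Vectors and matrices will be indexed by the vertices $a,b,c$ of the cube $\{0,1\}^n$, and $|a|=\sum_ia_i$. We need the diagonal matrices $e_i$, $h$, $s$ and $\mu$ with entries
\begin{equation}
(e_i)_a=a_i\,,\qquad h_a=|a|\,,\qquad s_a=(-1)^{n-|a|}\,,\qquad \mu_a=s_a(|a|+\alpha)(|a|+\beta)\,.
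\end{equation}
The banana integrals correspond to $(\alpha,\beta)=(0,-1)$, where $\mu_a$ vanishes exactly for $|a|\le1$. These values are understood unless we say otherwise. Generic values only serve to make $\mu$ invertible in some derivations.

Our starting basis is
\begin{equation}\label{basis}
I_a=\begin{cases}\eps^LM\langle D_i\rangle\,,&|a|=1,\ a_i=1\,,\\[1mm]
\eps\,\mu_a\prod_{l\neq i,j}\big(\theta_l+\eps(a_l-1)\big)\,M\langle\ell_i\cdot\ell_j\rangle\,,&|a|\ge2,\ a_i=a_j=1,\ i\ne j\,.
\end{cases}
\end{equation}
The choice of $i,j$ will turn out not to matter. For the vertex $a=0$ we put $I_0=0$. Define the matrix
\begin{equation}\label{F}
F_{ab}=\eps^{1-L}\sum_{k\in\mathbb N^n\setminus0}x^k\,(1+\eps|b|+\eps\alpha)_{|k|-1}(1+\eps|b|+\eps\beta)_{|k|-1}\prod_{i=1}^n\frac{k_i+\eps(a_i+b_i-1)}{(1+\eps b_i)_{k_i}(1+\eps b_i-\eps)_{k_i}}\,,
\end{equation}
where $(y)_k$ is the Pochhammer symbol. The series converges for $\sum_i|x_i|^{1/2}<1$. With $(-x)^{\eps e}=\prod_i(-x_i)^{\eps e_i}$, we claim that
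\begin{align}
I&=\Phi\,J^{\rm in}\,,\qquad\Phi=(1+\mu F)(-x)^{\eps e}\,,\label{Phi}\\
J^{\rm in}_b&=(-1)^{|b|-1}|b|\;e^{L\gamma_E\eps}\,\Gamma(1+\eps)^{n-|b|}\,\Gamma(1-\eps)^{|b|}\,\frac{\Gamma(1+\eps|b|-\eps)}{\Gamma(1-\eps|b|)}\,.\label{init}
\end{align}

For $|a|=1$ this is the value of a product of tadpoles. For $|a|\ge2$ we go to position space, with coordinate $\xi$ and $u=\xi^2/4$. The propagator times $m^{2\eps}$ becomes $g(m^2u)$, where
\begin{equation}
g(y)=2y^{\eps/2}K_\eps(2\sqrt y)=\sum_{b=0,1}\Gamma(\eps-2b\eps)\sum_{k\ge0}\frac{y^{k+\eps b}}{(1+\eps b)_k(1+\eps b-\eps)_k}\,.
\end{equation}
The numerator $\ell_i\cdot\ell_j$ acts on the product of the $g$'s as $-\theta_i\theta_j/u$. Hence
\begin{equation}
I_a=-\eps\mu_a\,e^{L\gamma_E\eps}\int\frac{\rd^D\xi}{(4\pi)^{D/2}}\,\frac{e^{-ip\xi}}{u}\prod_{l=1}^n\big(\theta_l+\eps(a_l-1)\big)g(m_l^2u)\,.
\end{equation}
The Lauricella expansion~\cite{Berends} follows by transforming term by term, with $u^y\mapsto\Gamma(1-\eps+y)/\Gamma(-y)$. The terms with $k=0$ carry the factor $\prod_l\eps(a_l+b_l-1)=\eps^ns_a\delta_{ab}$ and give the unit matrix in $\Phi$. The terms with $k\ne0$ give $\mu F$. This proves eq.~\eqref{Phi}.

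The monomials $(-x)^{\eps b}$ have different monodromies, $F$ vanishes at $x=0$, and $J^{\rm in}_b\neq0$ for $b\ne0$. The $2^n-1$ integrals~\eqref{basis} are therefore linearly independent over the rational functions, so they form a basis.

\subsection{The system of differential equations}

Take generic $\alpha,\beta$ and put $z=1/\eps$. For $j\ge0$, and with $(1+y)_{-1}=1/y$, define
\begin{equation}\label{tower}
\begin{split}
\varphi_b^{(j)}&=\eps^{2-2j}(-x)^{\eps b}\sum_{k\in\mathbb N^n}x^k\,\frac{(1+\eps|b|+\eps\alpha)_{|k|+j-1}(1+\eps|b|+\eps\beta)_{|k|+j-1}}{\prod_i(1+\eps b_i)_{k_i}(1+\eps b_i-\eps)_{k_i}}\,,\\
(Y_j)_{ab}&=\eps^{-n}\prod_i\big(\theta_i+\eps(a_i-1)\big)\varphi_b^{(j)}\,.
\end{split}
\end{equation}
Then $\Phi=\mu Y_0$. With $\Theta=\sum_i\theta_i$, comparison of coefficients gives
\begin{equation}\label{rec}
\theta_i(\theta_i-\eps)\varphi^{(j)}=\eps^2x_i\varphi^{(j+1)}\,,\qquad(\Theta+j+\eps\alpha)(\Theta+j+\eps\beta)\varphi^{(j)}=\eps^2\varphi^{(j+1)}\,.
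\end{equation}
We view a vector as a multilinear polynomial in $a$, and let $\nabla_iv=v|_{a_i=1}-v|_{a_i=0}$ and $N=\sum_ix_i\nabla_i$. Thus $N$ lowers the degree by at least one, and $h$ raises it by at most one. Since $(\theta_i-\eps a_i)(\theta_i+\eps(a_i-1))=\theta_i(\theta_i-\eps)$, the first relation in eq.~\eqref{rec} reads
\begin{equation}\label{first}
z\theta_iY_j=e_iY_j+x_i\nabla_iY_{j+1}\,.
\end{equation}
We sum over $i$ and use the result twice in the second relation. This gives
\begin{equation}\label{threeterm}
Y_{j+1}=C_jY_j+B_jY_{j+1}+N^2Y_{j+2}\,,
\end{equation}
with
\begin{equation}
C_j=(h+\alpha+jz)(h+\beta+jz)\,,\qquad B_j=hN+Nh+\big(\alpha+\beta+(2j+1)z\big)N\,.
\end{equation}

The recursion is solved by a finite continued fraction. For $j_*=\lfloor n/2\rfloor+1$, set
\begin{equation}
Q_{j_*}=0\,,\qquad Q_j=\big(1-B_j-N^2Q_{j+1}C_{j+1}\big)^{-1}\,,\qquad 0\le j<j_*\,.
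\end{equation}
Consider matrices that are rational in $x$, regular at $x=0$ and polynomial in $(z,\alpha,\beta)$, and whose terms of order $r$ in $(z,\alpha,\beta)$ lower the degree by at least $r$. They form a ring in which the terms with $r>0$ are nilpotent, so an element equal to $1$ at $x=0$ is invertible. By induction all $Q_j$ lie in this ring.

By eq.~\eqref{threeterm}, the remainders $W_j=Y_{j+1}-Q_jC_jY_j$ obey $W_j=Q_jN^2W_{j+1}$. Iterating $j_*$ times lowers the degree by $2j_*>n$, so $W_0=0$. This means $Y_1=Q_0s\Phi$, and eq.~\eqref{first} becomes
\begin{equation}\label{rational}
\theta_i\Phi=\eps\,(e_i+\mu\omega_i)\,\Phi\,,\qquad\omega_i=x_i\nabla_iQ_0s\,.
\end{equation}
Equivalently, $\theta_iF=\eps[e_i,F]+\eps\omega_i(1+\mu F)$. The $\omega_i$ are rational in $x$ and polynomial in $(1/\eps,\alpha,\beta)$. These equations therefore hold for all $\alpha,\beta$, and $I$ satisfies eq.~\eqref{rational}.

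We call a basis \emph{canonical} if it has the three properties proposed in ref.~\cite{Aspects}: the equation is $\eps$-factorized, no non-trivial constant combination of its letters is a total derivative, and its singularities are locally logarithmic. As in ref.~\cite{DMPSS}, we consider the last property at $x=0$.

\section{The geometry of banana integrals}
\label{sec:geo}

The point $x=0$ is a point of maximal unipotent monodromy of the Calabi-Yau family~\cite{Boenisch1}. The holomorphic period and the canonical coordinates are
\begin{equation}
\psi_0=\sum_k\binom{|k|}{k}^2x^k\,,\qquad\tau_i=\log(-x_i)+\frac2{\psi_0}\sum_k\binom{|k|}{k}^2\big(H_{|k|}-H_{k_i}\big)x^k\,,
\end{equation}
with multinomial coefficients $\binom{|k|}k$ and harmonic numbers $H_k$. We need three properties of the full $\eps$-dependent solution.

\paragraph{The degree bound.} Let $P_d$ be the space of matrices $X_{ab}$ that are polynomials of total degree at most $d$ in $(a,b)$. The sum $\sum_cs_c\prod_{i\in S}c_i$ vanishes unless $S$ contains all $n$ indices. Hence $\sum_c\mu_cf(c)=0$ whenever $\deg f<L-1$, and
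\begin{equation}
P_d\,\mu\,P_{d'}\subset P_{d+d'-L+1}\,.
\end{equation}
It follows that
\begin{equation}
\cA=\Big\{\sum_{r\ge1-L}\eps^rX_r\ :\ X_r\in P_{r+L-1}\Big\}
\end{equation}
is an algebra with product $X\mu X'$. Restricting the range of $r$ gives subalgebras $\cA_{\le0}$, $\cA_{\ge1}$ and $\cA_{\ge2}$, of which the first is finite-dimensional. We write
\begin{equation}
X\circ X'=X+X'+X\mu X'\,,\qquad X^\dagger(\eps)=X(-\eps)^T\,.
\end{equation}
Then $(1+\mu X)(1+\mu X')=1+\mu(X\circ X')$, and $\dagger$ reverses the order in $\circ$. Because $\eps^{L-1}F$ is a holomorphic function of $\eps a$, $\eps b$ and $\eps$, we have
\begin{equation}
F=\sum_r\eps^rF_r\in\cA\,.
\end{equation}
The Taylor coefficients of the $F_r$ are rational numbers, obtained by expanding eq.~\eqref{F}.

We will also use the following fact: a polynomial of degree at most $n-k$ that vanishes on all vertices with $|a|\ge k$ is zero. To see this, expand it in the variables $1-a_i$, and evaluate it in turn at the vertices with $0,1,\dots,n-k$ zero entries. In particular, an element of $\cA_{\le0}$ is determined by its top-sector block $|a|,|b|\ge2$.

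\paragraph{Quadratic relations.} Appendix~\ref{app:quad} shows that
\begin{equation}\label{Z}
Z:=F\circ F^\dagger\ \text{ lies in }\cA_{\le0}\text{ and is rational in }x\,.
\end{equation}
Thus $\Phi\mu\Phi^\dagger=\mu+\mu Z\mu$ is rational.

\paragraph{Monodromy.} Here we replace $(-x)^{\eps e}$ by $x^{\eps e}$, which rescales the columns of $\Phi$ by constants. A loop around $x_i=0$ multiplies $\Phi$ on the right by $e^{2\pi i\eps e_i}$. Appendix~\ref{app:mono} shows that a loop around the threshold $\sum_i\sqrt{x_i}=1$ sends $F$ to $F\circ(x^{\eps e}Rx^{-\eps e})$, and so $\Phi$ to $\Phi(1+\mu R)$. With $\nu=n+\alpha+\beta$,
\begin{equation}\label{R}
R_{ab}=-\frac{e^{-i\pi\nu\eps}}{(2\pi i\eps)^{L-1}}\,w_a(-\eps)\,w_b(\eps)\,,\qquad w_b=\frac{\prod_i\Gamma(1+\eps b_i)\Gamma(1+\eps b_i-\eps)}{\Gamma(1+\eps|b|+\eps\alpha)\Gamma(1+\eps|b|+\eps\beta)}\,.
\end{equation}
The matrix $R$ lies in $\cA$, has rank one, and satisfies
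\begin{equation}\label{lambda}
R\mu R=(\lambda-1)R\,,\qquad\tr(\mu R)=\lambda-1\,,\qquad\lambda=(-1)^Le^{-2\pi i\nu\eps}\,.
\end{equation}
For the banana integrals, $\nu=L$.

\section{A canonical basis for the $L$-loop banana integral}
\label{sec:canon}

We look for $U=\sum_{r=0}^{L-1}\eps^{-r}U_r\in\cA_{\le0}$ such that
\begin{equation}
\cS:=U\circ F=\eps V+O(\eps^2)\,.
\end{equation}
This is the linear equation $U+[U\mu F]_{\le0}=-[F]_{\le0}$ on the finite-dimensional space $\cA_{\le0}$, where $[\,\cdot\,]_{\le0}$ keeps the non-positive powers of $\eps$. Since $F$ vanishes at $x=0$, there is a unique solution near that point. Comparing powers of $\eps$ gives it in closed form:
\begin{equation}\label{UV}
\boxed{\begin{aligned}
(U_0,\dots,U_{L-1})&=-(F_0,F_{-1},\dots,F_{1-L})\,\mathcal T^{-1}\,,\qquad\mathcal T_{rr'}=\delta_{rr'}+\mu F_{r-r'}\,,\\
V&=F_1+\sum_{r=0}^{L-1}U_r\,\mu\,F_{r+1}\,.
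\end{aligned}}
\end{equation}
Here $\mathcal T$ is an $L\times L$ block matrix with $0\le r,r'\le L-1$. Both $U$ and $V$ are holomorphic at $x=0$ and vanish there, and $V\in P_L$ because $\cS\in\cA$. The canonical basis is
\begin{equation}\label{J}
J=(1+\mu U)\,I=\Psi J^{\rm in}\,,\qquad\Psi=(1+\mu U)\Phi=(1+\mu\cS)(-x)^{\eps e}\,.
\end{equation}

To find its differential equation, we compute $(\theta_i\Psi)\Psi^{-1}$ from each of the two expressions for $\Psi$. The first gives
\begin{equation}\label{gauge}
(\theta_i\Psi)\Psi^{-1}=\big[\mu\,\theta_iU+\eps(1+\mu U)(e_i+\mu\omega_i)\big](1+\mu U)^{-1}\,.
\end{equation}
Near $x=0$ the element $U$ has a $\circ$-inverse in $\cA_{\le0}$, so this expression contains no power of $\eps$ higher than the first. The second expression for $\Psi$ gives $\eps(e_i+\mu\,\theta_iV)+O(\eps^2)$, which contains no power lower than the first. Only the linear term survives, and we obtain
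\begin{equation}\label{canon}
\boxed{\ \rd J=\eps AJ\,,\qquad A=\sum_{i=1}^ne_i\,\rd\!\log x_i+\mu\,\rd V\,.\ }
\end{equation}
The rows with $|a|=1$ are the unchanged tadpoles. The vertex $a=0$ can be deleted, since $J_0=0$.

The poles of $A$ at $x=0$ are manifestly logarithmic. The matrix $\Psi$ is the path-ordered exponential of $\eps A$ with a tangential base point at $x=0$, so $J^{\rm in}$ is the initial condition. It has uniform weight: for $j=|b|$,
\begin{equation}
J^{\rm in}_b=(-1)^{j-1}j\,\exp\sum_{k\ge2}\frac{\zeta(k)\eps^k}{k}\Big[(-1)^k(n-j)+j+(1-j)^k-j^k\Big]\,.
\end{equation}

The linear term of eq.~\eqref{gauge} gives a second formula for the same matrix,
\begin{equation}\label{conj}
A=(1+\mu U_0)\sum_i\big(e_i+\mu\,\omega_i|_{z=0}\big)\,\rd\!\log x_i\;(1+\mu U_0)^{-1}\,.
\end{equation}
With this, eq.~\eqref{gauge} is a closed first-order system for $U$, which continues $U$ beyond the region where the series converge. Let $\Fe$ be the field generated over $\mathbb C(x)$ by the entries of the $U_r$. It is closed under differentiation and contains the coefficients of $A$.

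The scalar integral has a simple form in the new basis. The position-space computation of section~\ref{sec:setup} gives $\eps^LM\langle1\rangle=\sum_b\varphi^{(1)}_bJ^{\rm in}_b$. The row vector $\varphi^{(1)}$ equals any row of $\nabla_1\cdots\nabla_nY_1=\nabla_1\cdots\nabla_nQ_0s\Phi$, so $\varphi^{(1)}\Psi^{-1}$ is a polynomial in $1/\eps$. It also equals $\psi_0\,(1,\dots,1)+O(\eps)$. Therefore
\begin{equation}\label{corner}
\varphi_b^{(1)}=\psi_0\sum_a\Psi_{ab}\,,\qquad\eps^LM\langle1\rangle=\psi_0\sum_aJ_a\,.
\end{equation}

As an illustration, put $\pi_l=a_l+b_l-1$. Since $U=O(x^2)$, eq.~\eqref{UV} gives
\begin{equation}
V_{ab}=\sum_i\Big(x_i+\frac{x_i^2}2\Big)\prod_{l\ne i}\pi_l+\big(|a|+|b|-1\big)\sum_{i<j}x_ix_j\prod_{l\ne i,j}\pi_l+O(x^3)\,.
\end{equation}
The construction is covariant under permutations of the masses. It therefore also restricts to an $\eps$-factorized system when any of the masses coincide.

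\section{Constraining the $\eps$-functions}
\label{sec:constr}

\subsection{Relations from self-duality}

By eq.~\eqref{Z}, the element $\cS\circ\cS^\dagger=U\circ Z\circ U^\dagger$ lies in both $\cA_{\ge1}$ and $\cA_{\le0}$. Hence
\begin{equation}\label{selfdual}
\cS\circ\cS^\dagger=0\,,\qquad U\circ Z\circ U^\dagger=0\,.
\end{equation}
The first relation gives $\Psi\mu\Psi^\dagger=\mu$. The intersection form is thus constant, as expected from ref.~\cite{Selfdual}, and in our basis it is diagonal. At order $\eps$ the same relation gives $V=V^T$. With $a_S=\prod_{i\in S}a_i$, we can write
\begin{equation}
V_{ab}=\sum_{|S|+|T|\le L}V_{S,T}(x)\,a_Sb_T\,,\qquad V_{S,T}=V_{T,S}\,.
\end{equation}

The letters are the $\rd\!\log x_i$ and the $\rd V_{S,T}$, and all of them occur in the system for $a,b\ne0$. Indeed, the tadpole rows give the $\rd\!\log x_i$. Next, suppose that a symmetric $X=\sum_Tf_T(a)b_T\in P_L$ vanishes for $|a|\ge2$ and $|b|\ge1$. The fact recalled in section~\ref{sec:geo}, applied first in $b$ and then in $a$, gives $f_T=0$ for $T\ne\emptyset$. By symmetry $X$ is then constant, and hence zero. So every $\rd V_{S,T}$ is a constant linear combination of entries of $A$.

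To count, define $\fg_r=\{X\in P_{r+L-1}:X^T=(-1)^{r+1}X\}$. Counting monomials and symmetric monomials gives
\begin{equation}
\dim\fg_r=\frac12\sum_{k\le d}\binom{2n}k+\frac{(-1)^{r+1}}2\sum_{k\le d/2}\binom nk\,,\qquad d=r+L-1\,.
\end{equation}
We set
\begin{equation}\label{count}
N^{\rm let}_L=n+\dim\fg_1\,,\qquad N^{\rm fun}_L=\sum_{r=1-L}^0\dim\fg_r\,.
\end{equation}
The first values are
\begin{equation*}
\begin{array}{l|rrrr}
L&2&3&4&5\\\hline
\text{master integrals}&7&15&31&63\\
N_L^{\rm let}&16&53&206&810\\
N_L^{\rm fun}&4&21&122&582
\end{array}
\end{equation*}

The second relation in eq.~\eqref{selfdual} is a set of polynomial equations for $U$ over $\mathbb C(x)$. Any two solutions differ by an element of the group $\{X\in\cA_{\le0}:X\circ X^\dagger=0\}$, whose Lie algebra is $\bigoplus_{r\le0}\eps^r\fg_r$. The transcendence degree of $\Fe$ over $\mathbb C(x)$ is therefore at most $N^{\rm fun}_L$.

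\subsection{Absence of further relations}
\label{sec:indep}

We now prove the following statement.
\begin{quote}
\emph{The field $\Fe$ has transcendence degree exactly $N^{\rm fun}_L$ over $\mathbb C(x)$. The $N^{\rm let}_L$ functions $\log x_i$ and $V_{S,T}$, with $\{S,T\}$ unordered, are algebraically independent over $\Fe$.}
\end{quote}
It follows that no non-trivial constant combination of the letters is the differential of a function in $\Fe$, or of one algebraic over $\Fe$. This completes the proof that $J$ is canonical. Given the upper bound above, it is enough to show that $\log x$, $U$ and $V$ together have transcendence degree at least $N^{\rm fun}_L+N^{\rm let}_L$.

We enlarge $\cA$ to the algebra $\mathcal B$ of formal sums $E+X$. Here $E$ is a power series in $\eps$ and the $\eps e_i$, $X$ lies in $\cA$, and the product is
\begin{equation}
(E+X)(E'+X')=EE'+\big(EX'+XE'+X\mu X'\big)\,.
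\end{equation}
In this subsection and in appendix~\ref{app:lie}, $\Phi$, $\Psi$ and the threshold monodromy are regarded as the elements $(1+F)x^{\eps e}$, $(1+\cS)x^{\eps e}$ and $1+R$ of $\mathcal B$.

The algebra $\mathcal B/\eps^{2L}\mathcal B$ is finite-dimensional. Its invertible elements of the form $(1+X)e^{\eps t\cdot e}$, with $t\in\mathbb C^n$, form a linear algebraic group. Let $\mathcal H$ be the Zariski closure of the subgroup generated by the $n+1$ monodromies of section~\ref{sec:geo}. Let $\fh$ be the Lie algebra of all $\eps t\cdot e+X\in\mathcal B$ whose class lies in the Lie algebra of $\mathcal H$. In appendix~\ref{app:lie} we show that
\begin{equation}\label{big}
\dim\,\fh/(\fh\cap\cA_{\ge2})\ \ge\ n+\sum_{r\le1}\dim\fg_r=N^{\rm fun}_L+N^{\rm let}_L\,.
\end{equation}

Equation~\eqref{UV} uses $F_r$ only for $r\le L$. It therefore defines a rational map $\Xi$ on the truncated group, which sends $(1+X)e^{\eps t\cdot e}$ to $(t,U,V)$, with $X$ in place of $F$. After clearing $\det\mathcal T$, a relation over $\mathbb C(x)$ between the components of $\Xi(\Phi(x))$ is a polynomial identity for the coefficients of $\Phi$. Such an identity survives analytic continuation. It thus holds for $\Phi(x)g$ whenever $g$ is a monodromy, and hence for all $g\in\mathcal H$. The transcendence degree is consequently at least the dimension of $\Xi(\Phi(x)\mathcal H)$ at a generic point $x$ near zero.

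This dimension is at least the rank of the differential of $g\mapsto\Xi(\Phi g)$ at $g=1$. For $\xi\in\fh$, write $\Psi\xi\Psi^{-1}=\eps t\cdot e+X$. Then
\begin{equation}
\Phi(1+\xi)=(1+U)^{-1}\,(1+\eps t\cdot e+X)\,\Psi\,.
\end{equation}
We absorb $[X]_{\le0}$ into the left factor and the rest into the right factor. To first order, $(\log x,U,V)$ changes by $\big(t,\,-[X]_{\le0}(1+U),\,X_1\big)$. This vanishes only if $\Psi\xi\Psi^{-1}\in\cA_{\ge2}$, which is equivalent to $\xi\in\cA_{\ge2}$. The rank is therefore the left-hand side of eq.~\eqref{big}, and the statement follows.

\section{A minimal set of $\eps$-functions}
\label{sec:min}

\subsection{Minimality at any loop order}

The field $\Fe$ is not an artefact of our construction.
\begin{quote}
\emph{Let $\mathcal F'\supset\mathbb C(x)$ be a field of functions meromorphic at $x=0$. If an invertible matrix $U'$ with entries in $\mathcal F'(\eps)$ brings the maximal-cut system into $\eps$-factorized form, then $\Fe\subset\mathcal F'$.}
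\end{quote}
Since $U$ also factorizes the couplings to the tadpoles, these couplings never require functions beyond those needed on the maximal cut.

In the proof we restrict all matrices to the block $|a|,|b|\ge2$, where $\mu$ is invertible and $\Phi$ is a fundamental solution for the maximal cuts. By assumption $U'\Phi=\mathbb P\,C(\eps)$, where $\mathbb P=1+O(\eps)$ is a path-ordered exponential and $C$ does not depend on $x$. The matrix $U'$ is single-valued near $x=0$. Continuation around $x_i=0$ therefore gives
\begin{equation}
Ce^{2\pi i\eps e_i}C^{-1}=1+(e^{2\pi i\eps}-1)\,Ce_iC^{-1}=1+O(\eps)\,.
\end{equation}
So the lattice $\Lambda$ spanned over $\mathbb C[[\eps]]$ by the columns of $C^{-1}$ is stable under all $e_i$. The projectors onto single vertices are polynomials in the $e_i$, so $\Lambda=\bigoplus_a\eps^{k_a}\mathbb C[[\eps]]$ for some integers $k_a$.

Take an algebraically closed field that contains $\mathcal F'$ and the Laurent coefficients of $\Phi$. Let $\sigma$ be any automorphism of it that fixes $\mathcal F'$; it need not commute with derivatives. Put
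\begin{equation}
g=\Phi^{-1}\sigma(\Phi)=C^{-1}\mathbb P^{-1}\sigma(\mathbb P)\,C\,.
\end{equation}
Both $g-1$ and $g^{-1}-1$ map $\Lambda$, with extended scalars, into $\eps\Lambda$. Their $(a,b)$ entries are thus $O(\eps^{1+k_a-k_b})$. As $\Phi\mu\Phi^\dagger$ is rational, $\sigma$ fixes it, which means $g^{-1}=\mu g^\dagger\mu^{-1}$. So $(g-1)_{ab}$ is also $O(\eps^{1+k_b-k_a})$, and we conclude that $g=1+O(\eps)$. Then
\begin{equation}
\sigma(1+\mu U)\,(1+\mu U)^{-1}=\sigma(\Psi)\,g^{-1}\Psi^{-1}=1+O(\eps)\,.
\end{equation}
The left-hand side is a polynomial in $1/\eps$, so it equals $1$. The top-sector block of $U$ is thus fixed by every $\sigma$, and its coefficients lie in $\mathcal F'$. This block determines $U$, which completes the proof.

\subsection{The three-loop case}

Let $L=3$, and let $\cP$ be the field generated over $\mathbb C(x)$ by the six K3 periods and their derivatives. The differential equation of ref.~\cite{DMPSS} involves $\cP$ and thirteen $\eps$-functions $G_1,\dots,G_{13}$, written there through two integrals with permuted arguments. The rotation contains one more function, $G_0$. On the maximal cut, the coefficients of this rotation are meromorphic at $x=0$ and lie in $\cP(G_0,\dots,G_9)$.

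By the previous subsection, $\cP(G_0,\dots,G_9)$ contains $\Fe$, which has transcendence degree 21. It also contains the four $\tau_i$, which are algebraically independent over the functions meromorphic at $x=0$. Its transcendence degree over $\mathbb C(x)$ is thus at least 25. On the other hand, $\cP$ is generated by the $6\times6$ period matrix $W$, and $W\Sigma W^T$ is rational for a constant non-degenerate symmetric matrix $\Sigma$~\cite{DMPSS}. So $\cP$ has transcendence degree at most $\dim O(6)=15$. It follows that
\begin{quote}
\emph{$G_0,G_1,\dots,G_9$ are algebraically independent over $\cP$.}
\end{quote}

The other four functions are redundant. The first of the two integrals of ref.~\cite{DMPSS} is
\begin{equation}
\cI_{ij}=\int_0^{x_i}\rd x_i\;\theta_j\psi_0=\sum_{k\ne0}\frac{k_ik_j}{|k|^2}\binom{|k|}k^2x^k\,,\qquad i\neq j\,.
\end{equation}
For $i=j$ the same series equals $x_i\psi_0$. Hence
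\begin{equation}\label{sumrule}
\cI_{ij}=\cI_{ji}\,,\qquad2\sum_{i<j}\cI_{ij}=\Big(1-\sum_ix_i\Big)\psi_0-1\,.
\end{equation}
Modulo $\cP$, the formulas in section~6.2 of ref.~\cite{DMPSS} now read
\begin{equation}
\begin{gathered}
G_5\equiv-2\cI_{13}\,,\qquad G_6\equiv\cI_{12}+2\cI_{13}+\cI_{14}+\cI_{23}+\cI_{34}\,,\\
G_7\equiv\cI_{12}+\cI_{13}+\cI_{14}\,,\qquad G_8\equiv-\cI_{12}-\cI_{23}-\cI_{24}\,,\qquad G_9\equiv\cI_{12}\,.
\end{gathered}
\end{equation}
Together with eq.~\eqref{sumrule}, these determine all six $\cI_{ij}$. Modulo $\cP$, the functions $G_{10},\dots,G_{13}$ are linear combinations of the $\cI_{ij}$, and therefore of $G_5,\dots,G_9$. Exactly nine of the thirteen $\eps$-functions are independent.

We end with a comparison of series. The order $\eps$ of the first relation in eq.~\eqref{corner} gives
\begin{equation}
\sum_aA_{ab}-\sum_i\rd\!\log x_i=\sum_i(b_i-1)\,\rd\tau_i+\rd\frac{\chi}{\psi_0}\,,\qquad\chi=\sum_k\binom{|k|}k^2\Big(7H_{|k|}-\sum_iH_{k_i}\Big)x^k\,.
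\end{equation}
For $f=\eps^3\langle1\rangle/\psi_0$, the combination $\eps^{-1}\partial_{\tau_i}f-f\,\partial_{\tau_i}(\chi/\psi_0)$ is therefore a constant linear combination of the $M^{-1}J_b$. So $-\partial_{\tau_i}(\chi/\psi_0)$ plays the role of the function $t_{5+i,5}$ of ref.~\cite{DMPSS}, which is defined there by integration. We have $\chi/\psi_0=6\sum_ix_i+3\sum_ix_i^2+22\sum_{i<j}x_ix_j+O(x^3)$ and $\tau_i=\log(-x_i)+2\sum_{j\ne i}x_j+O(x^2)$. Hence
\begin{equation}
-\partial_{\tau_1}\frac\chi{\psi_0}=-6x_1-6x_1^2-10x_1(x_2+x_3+x_4)+O(x^3)\,,
\end{equation}
in agreement with the expansion of $t_{6,5}$ in appendix~B of that paper.

\section{Conclusions and outlook}
\label{sec:concl}

We have obtained canonical differential equations, with their initial conditions, for banana integrals with generic masses at every loop order. All ingredients follow from the series~\eqref{F} by the linear algebra in eq.~\eqref{UV}. The degree bound and self-duality account for every linear relation among the letters and fix the transcendence degree of the $\eps$-functions. No rotation that is meromorphic at the small-mass point can avoid these functions.

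Some limits of these results should be kept in mind. We have established logarithmic singularities only at $x=0$. The independence statements concern generic masses, and further relations appear when masses coincide. We have not studied numerical evaluation beyond the threshold.

The factorization in section~\ref{sec:canon} uses only the degree bound and a connection that is $\eps$ times a polynomial in $1/\eps$. It would be interesting to know which other Feynman integrals have a basis with these two properties.

\appendix

\section{Proof of the quadratic relations}
\label{app:quad}

For generic $\alpha,\beta$ we have $Y_0\mu Y_0^\dagger=\mu^{-1}+Z$. Write $Z=\sum_{d\ne0}Z_dx^d$ with $d\in\mathbb N^n$. In terms of $z=1/\eps$, the coefficient of $x^k$ in $F_{ac}$ is
\begin{equation}
\prod_{r=1}^{|k|-1}(|c|+\alpha+rz)(|c|+\beta+rz)\;\prod_i\frac{a_i+c_i-1+k_iz}{\prod_{r=1}^{k_i}(c_i+rz)(c_i-1+rz)}\,.
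\end{equation}
Thus $(Z_d)_{ab}$ is a sum over vertices $c$ and splittings $d=k+l$, in which the second factor has $z$ replaced by $-z$. We claim that
\begin{equation}\label{res}
(Z_d)_{ab}=\oint\prod_i\frac{\rd v_i}{2\pi i}\;\prod_{r=1}^{|d|-1}(v+\alpha-rz)(v+\beta-rz)\;\prod_i\frac{(v_i+a_i-1)(v_i+b_i-1-d_iz)}{\prod_{r=0}^{d_i}(v_i-rz)(v_i-1-rz)}\,,
\end{equation}
where $v=\sum_iv_i$ and each contour is a large circle.

The poles are at $v_i=c_i+k_iz$. The factors with $r=k_i$ in the denominator produce the sign $s_c$, and the others produce the denominators of the two series. If $k,l\neq0$, the first product becomes $\prod_{r=1-|l|}^{|k|-1}(|c|+\alpha+rz)(|c|+\beta+rz)$, and its factor $r=0$ completes $s_c$ to $\mu_c$. If $k$ or $l$ is zero, this factor is absent, as required by the term $\mu^{-1}$ in $Y_0$. This proves eq.~\eqref{res}.

Now expand the integrand at large $v_i$. It equals $v^{2|d|-2}\prod_iv_i^{-2d_i}$ times a series in $1/v$ and the $1/v_i$, and no negative power of $v$ arises in the product. The coefficient of $v^{-q_0}\prod_iv_i^{-q_i}$ in this series is polynomial in $d$, $\alpha$ and $\beta$, and has degree at most $q_0+\dots+q_n$ in $(a,b,z)$. By homogeneity, only terms with $q_0+\dots+q_n=n-2=L-1$ contribute. Hence $Z\in\cA_{\le0}$.

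The residue of one such term is the coefficient of $\prod_it_i^{2d_i+q_i-1}$ in $(1-\sum_it_i)^{-1}$, which vanishes for $d=0$. Summing it against $x^d$, with $x_i=t_i^2$, amounts to shifting exponents, discarding finitely many powers of each $t_i$, and keeping the part that is even in every $t_i$. These operations preserve rationality, and polynomials in $d$ act as derivatives. So $Z$ is rational in $x$. Everything is polynomial in $\alpha,\beta$, so eq.~\eqref{Z} holds for all their values.

\section{The monodromy around the threshold}
\label{app:mono}

Let $\varphi_b$ be $\varphi_b^{(0)}$ with $x^{\eps b}$ in place of $(-x)^{\eps b}$, and put $\eta=1-\sum_i\sqrt{x_i}$. First take $\eps\ne0$ small, and $\eps\alpha$, $\eps\beta$ generic, large and positive. For $x_i>0$ and $\eta>0$, termwise integration gives
\begin{equation}
\varphi_b=\eps^2w_b\,2^{2-\nu\eps}\prod_ix_i^{\eps/2}\int_0^\infty\rd r\,r^{\nu\eps-1}K_{\eps(\alpha-\beta)}(r)\prod_iI_{(2b_i-1)\eps}(\sqrt{x_i}\,r)\,.
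\end{equation}
Each Bessel function $I_{\pm\eps}(t)$ differs from $K_\eps(e^{-i\pi}t)/(i\pi)$ by a multiple of the decaying function $K_\eps(t)$. The range $r\le1$, and all terms with a decaying factor, are holomorphic near a point of $\eta=0$ with $x_i>0$. Up to holomorphic functions, all $\varphi_b/w_b$ therefore equal one and the same integral,
\begin{equation}
\int_1^\infty\rd r\,r^{\gamma-1}e^{-\eta r}\,y(r,x)\,,\qquad\gamma=\nu\eps-\frac{n+1}2>0\,.
\end{equation}
By the large-argument expansion of $K$, the function $y$ tends to a non-zero limit as $r\to\infty$, uniformly in closed subsectors of $-\pi/2<\arg r<3\pi/2$. Rotating the ray of integration continues the integral to $-2\pi<\arg\eta<\pi$. Throughout this range it behaves as one fixed non-zero multiple of $\eta^{-\gamma}$ when $\eta\to0$.

The $\varphi_b$ are linearly independent and, by eq.~\eqref{rational}, their span is stable under monodromy. The variation of $\varphi_b/w_b$ does not depend on $b$, so the monodromy matrix is $\rho=1+qw^T$ for some vector $q$. Comparing the behaviour at $\arg\eta=-3\pi/2$ and at $\arg\eta=\pi/2$ gives
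\begin{equation}
1+w^Tq=e^{-2\pi i\gamma}=\lambda\,.
\end{equation}
Both statements are analytic in $(\eps,\alpha,\beta)$, so they hold for generic parameters.

Since $Y_0\mu Y_0^\dagger$ is rational, we have $\rho^{-1}=\mu\rho^\dagger\mu^{-1}$. Comparing the images of $\rho^{-1}-1$ on the two sides shows that $q$ is proportional to $\mu\bar w$, where $\bar w=w(-\eps)$. The reflection formula for $\Gamma$ and the identity $\sum_cs_ct^{|c|}=(t-1)^n$ give
\begin{equation}
w^T\mu\bar w=\frac{(\pi\eps)^{n-2}}{\sin^n\pi\eps}\sum_cs_c\sin\big(\pi\eps(|c|+\alpha)\big)\sin\big(\pi\eps(|c|+\beta)\big)=(2\pi i\eps)^{L-1}e^{i\pi\nu\eps}(1-\lambda)\,.
\end{equation}
This fixes $q$, and yields $\rho=1+\mu R$ together with eqs.~\eqref{R} and~\eqref{lambda}. Finally, $F$ obeys the linear equation given after eq.~\eqref{rational}, whose coefficients are polynomial in $\alpha,\beta$. Its continuation is therefore $F\circ(x^{\eps e}Rx^{-\eps e})$ also at $(\alpha,\beta)=(0,-1)$.

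\section{The Lie algebra generated by the monodromy}
\label{app:lie}

We prove eq.~\eqref{big}. Let $\fl_r$ be the space of all $X_r$ such that $\fh\cap\cA$ contains an element $\eps^rX_r+O(\eps^{r+1})$. Define $\fl'_r\subset\fl_r$ in the same way from $[\fh,\fh]\subset\cA$.

\paragraph{Generators.} The logarithm of a unipotent element of $\mathcal H$ lies in its Lie algebra. In particular $\eps e_i\in\fh$. Taking brackets, we find for $X\in\fl_r$ and $X'\in\fl_{r'}$ that
\begin{equation}\label{brackets}
(a_i-b_i)X_{ab}\in\fl'_{r+1}\,,\qquad X\mu X'-X'\mu X\in\fl'_{r+r'}\,.
\end{equation}

If $L$ is even, then $\lambda=1+O(\eps)$ and $1+R$ is unipotent in the truncated group. So $X_*=R\log\lambda/(\lambda-1)$ lies in $\fh$. Its leading term shows that $\fl_{1-L}$ contains the constant polynomial $1$.

If $L$ is odd, then $\Pi=R/(\lambda-1)\in\cA$ is idempotent and $(1+R)^2$ is unipotent. So $X_*=-2\pi iL\eps\,\Pi$ lies in $\fh$, and $(1+R)e^{-X_*}=1-2\Pi$ lies in $\mathcal H$. Conjugating $\eps e_i$ by this involution shows that $\fh$ contains
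\begin{equation}
\eps(e_i\Pi+\Pi e_i)-2\tr(\mu\,\eps e_i\Pi)\,\Pi\,.
\end{equation}
The trace of $\mu$ times an element of $\cA$ is a power series in $\eps$. Here it is odd, because $w_c\bar w_c$ is even, and so it is $O(\eps)$. Thus $\fl_{2-L}$ contains the polynomials $1$ and $a_i+b_i-1$.

We call these polynomials \emph{seeds}. For both parities, $\tr(\mu X_*)=-2\pi iL\eps$.

\paragraph{Reduction to the diagonal.} We show by induction on $r$ that $\fg_r\subset\fl'_r$ for $r\le0$, and that $\fg_1\cap\fl_1'$ has codimension at most one in $\fg_1$. The induction starts from $\fg_r=0$ for $r<1-L$.

Suppose that $X\in\fg_r$ vanishes for $a=b$. Replacing $a_i$ by $b_i$ one index at a time gives $X=\sum_i(a_i-b_i)X_i$ with $X_i\in P_{r+L-2}$. After (anti)symmetrizing, we may take $X_i\in\fg_{r-1}$. Then $X\in\fl'_r$ by eq.~\eqref{brackets}. This settles even $r$, where $X$ is antisymmetric.

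For odd $r$, put $d=r+L-1$, so that $d\le L$ and $d\equiv L$ modulo $2$. It remains to see which polynomials of degree at most $d$ occur as diagonals $X_{aa}$ of elements of $\fg_r\cap\fl'_r$.

\paragraph{The diagonals.} Take seeds $X$ and $X''$, and let $X'_{ab}=X''_{ab}\prod_i(a_i-b_i)^{\kappa'_i}$. Choose $|\kappa'|=d+L-1$ for even $L$, and $|\kappa'|=d+L-3$ for odd $L$. Then $X'$ is antisymmetric, and the bracket of $X$ and $X'$ lies in $\fg_r\cap\fl'_r$. Its diagonal is
\begin{equation}\label{diag}
2\sum_c\mu_c\,X_{ac}X''_{ac}\prod_i(c_i-a_i)^{\kappa'_i}\,.
\end{equation}
Put $y_i=2a_i-1=\pm1$. A factor $c_i-a_i$ vanishes unless $2c_i-1=-y_i$, and a factor $a_i+c_i-1$ vanishes unless $2c_i-1=y_i$. When non-zero, each equals $\pm y_i$. So each factor freezes one summation variable.

Choose disjoint index sets $S$ and $T$, with $|T|=1$ or $2$, such that $\delta=d-|S|+|T|-2$ is even and non-negative. Let $\kappa_i$ be $0$ on $T$, $2$ on $S$ and $1$ elsewhere, so that $|\kappa|+\delta=d+L-1$. We realize these exponents as follows.
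\begin{itemize}
\item For even $L$, obtain $\kappa'$ by adding $\delta$ to one non-zero entry of $\kappa$.
\item For odd $L$ and $\delta>0$, take both seeds equal to $1$, and add $\delta-2$ instead.
\item For odd $L$ and $\delta=0$, let seeds $a_i+c_i-1$ supply two of the factors, either at one index with $\kappa_i=2$ or at two indices with $\kappa_i=1$. The remaining exponents form $\kappa'$.
\end{itemize}
In each case all $c_i$ with $i\notin T$ are frozen. Together with their signs in $s_c$, they contribute $\pm y_S$, where $y_S=\prod_{i\in S}y_i$. The sum over the $c_i$ with $i\in T$ is a second or a first difference of $|c|(|c|-1)$. Up to non-zero constants, eq.~\eqref{diag} therefore gives
\begin{align}
&y_S&&\text{for }|S|\le\min(d,L-1)\,,\quad|S|\equiv d\,,\label{d1}\\
&y_S\Big(L+\sum_{i\ne t}\pm y_i\Big)&&\text{for }t\notin S\,,\quad|S|\le d-1\,,\quad|S|\equiv d-1\,,\label{d2}
\end{align}
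with congruences modulo $2$ and some choice of signs.

If $d\le L-2$, eq.~\eqref{d1} gives all monomials of degree at most $d$ with the parity of $d$, and eq.~\eqref{d2} then gives the others. This proves the claim for $r\le0$.

If $d=L$, the same argument gives all monomials of degree at most $L-2$. Modulo these, eq.~\eqref{d2} gives $L\,y_S\pm y_{S\cup\{i\}}$ for every $S$ with $|S|=L-1$ and every $i\notin S$. Any two sets of size $L$ share a subset of size $L-1$, so these combinations link all monomials of degrees $L-1$ and $L$. The codimension is thus at most one.

\paragraph{Conclusion.} The image of $[\fh,\fh]$ in $\cA/\cA_{\ge2}$ has dimension at least $\sum_{r\le1}\dim\fg_r-1$. The coefficient of $\eps$ in $\tr(\mu X)$ is a linear form on $\cA/\cA_{\ge2}$ that vanishes on brackets but not on $X_*$. So $X_*$ adds one dimension, and the $\eps e_i$ add $n$ more. This is eq.~\eqref{big}.

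\end{document}
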